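\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsbsy,mathrsfs}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bA}{{\boldsymbol A}}
\newcommand{\bB}{{\boldsymbol B}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Li}{{\rm Lip}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{cor}[thm]{\hspace{\parindent}Corollary}
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Functions of arbitrarily many commuting operators]
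{Functions of arbitrarily many commuting self-adjoint operators under
perturbations of class $\boldsymbol{S_p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Lipschitz type estimates in Schatten--von Neumann norms do not
depend on the number of operators. If $1<p<\infty$, $f$ is a Lipschitz function
on the Euclidean space $\R^d$, and $\bA$ and $\bB$ are two $d$-tuples of
commuting self-adjoint operators, then
$$
\|f(\bA)-f(\bB)\|_{\bS_p}\le C_p\|f\|_{\Li}
\Big\|\Big(\sum_j(A_j-B_j)^2\Big)^{1/2}\Big\|_{\bS_p},
$$
where $C_p$ depends only on $p$. The inequality therefore holds for Lipschitz
functions on Hilbert space. We also obtain such estimates for Lipschitz
functions on $\ell^1$ and for Lipschitz maps between Euclidean spaces, and a
weak type estimate for trace class perturbations with constant $16$. The source
of these results is a theorem that extends the Potapov--Sukochev theorem and its
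weak type endpoint from the real line to every metric space of negative type,
with universal constants.
\end{abstract}

\maketitle

\section{\bf Introduction}
\label{In}

Let $\bA=(A_1,\dots,A_d)$ and $\bB=(B_1,\dots,B_d)$ be tuples of self-adjoint
operators and let $f$ be a Lipschitz function on the Euclidean space $\R^d$. Put
$$
|\bA-\bB|\df\Big(\sum_{j=1}^d(A_j-B_j)^2\Big)^{1/2}.
$$
If all the $2d$ operators commute with each other, the spectral theorem gives
\begin{equation}
\label{triv}
\|f(\bA)-f(\bB)\|_{\bS_p}\le\|f\|_{\Li}\big\|\,|\bA-\bB|\,\big\|_{\bS_p},
\end{equation}
and the number $d$ plays no role. When the $A_j$ do not commute with the $B_k$,
the problem is delicate already for $d=1$.

Farforovskaya \cite{F} showed that for $d=1$ and $p=1$ inequality \eqref{triv}
fails with every constant. For $1<p<\infty$, Potapov and Sukochev \cite{PS}
proved that it holds with a constant depending on $p$. By \cite{CMPS}, the best
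constant is of the order of
$$
p^*\df\max\{p,\,p/(p-1)\}.
$$
Nazarov and Peller \cite{NP1} conjectured that a trace class perturbation gives
an increment whose singular values are $O(1/k)$. This was proved in \cite{CPSZ}.

These results were then extended to {\it commuting tuples}, i.e., tuples whose
entries commute with each other. Kissin, Potapov, Shulman and Sukochev
\cite{KPSS} proved that for any two commuting $d$-tuples,
\begin{equation}
\label{KPSS}
\|f(\bA)-f(\bB)\|_{\bS_p}\le K(p,d)\,\|f\|_{\Li}
\max_{1\le j\le d}\|A_j-B_j\|_{\bS_p},\qquad1<p<\infty.
\end{equation}
Caspers, Sukochev and Zanin \cite{CSZ} obtained the weak type estimate for $p=1$
with a constant depending on $d$. For functions in the Besov class
$B^1_{\infty,1}(\R^d)$, estimates in the operator norm and in the trace norm
were found in \cite{NP2}.

Functions of noncommuting operators, defined by multiple operator integrals,
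behave much worse. For pairs and for functions of class $B^1_{\infty,1}(\R^2)$,
a Lipschitz type estimate in $\bS_p$ holds only if $p\le2$, see \cite{ANP}.
Peller \cite{Pe} showed that for triples and for the class
$B^1_{\infty,1}(\R^3)$ it holds for no $p$, even if only one of the three
operators is perturbed.

Thus, without commutativity inside the tuples, three operators are already too
many. With it, any finite number is allowed, but the known constants depend on
that number. The proofs rest on Fourier analysis in finitely many variables and
say nothing about functions of infinitely many operators.

The purpose of this paper is to show that {\it for commuting tuples the number
of operators does not matter at all}. We prove that for $1<p<\infty$,
\begin{equation}
\label{glav}
\|f(\bA)-f(\bB)\|_{\bS_p}\le C_p\|f\|_{\Li}\big\|\,|\bA-\bB|\,\big\|_{\bS_p},
\end{equation}
where $C_p$ depends only on $p$, and that the singular values satisfy
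\begin{equation}
\label{slab}
s_k\big(f(\bA)-f(\bB)\big)\le\frac{16}k\,\|f\|_{\Li}\sum_j\|A_j-B_j\|_{\bS_1},
\qquad k\ge1.
\end{equation}
We also prove that if $f$ is Lipschitz in the $j$th variable with constant
$L_j$, then
\begin{equation}
\label{razd}
\|f(\bA)-f(\bB)\|_{\bS_p}\le C_p\sum_jL_j\|A_j-B_j\|_{\bS_p}.
\end{equation}
This is the estimate one would get by replacing the operators one at a time.
That procedure passes through noncommuting tuples, where by \cite{Pe} no such
estimate is available. Inequality \eqref{razd} shows that its conclusion is
nevertheless true. All three inequalities extend to $d=\infty$. As far as I
know, for $p\ne2$ they are new even when all the operators are projections.

We deduce them from a theorem in which $\R^d$ does not appear. {\it If
$(\Omega,\rho)$ is a metric space of negative type and $f$ is a Lipschitz
function on $\Omega$, then the divided difference
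$$
\frac{f(a)-f(b)}{\rho(a,b)}
$$
is a Schur multiplier of weak type $(1,1)$ and a Schur multiplier of $\bS_p$,
$1<p<\infty$, with bounds that do not depend on the space.} This covers Hilbert
space, $L^1$, trees and hyperbolic spaces, so no doubling condition is involved.
For general metric spaces the statement is false.

The closest earlier results on Schur multipliers known to me are the
H\"ormander--Mikhlin theorem of \cite{CGPT}, which concerns symbols on
$\R^d\times\R^d$, and the dimension free bounds for noncommutative Riesz
transforms in \cite{JMP} and \cite{GPPR}. The latter include divided differences
of {\it linear} functions on Hilbert space.

Three ideas in the proofs are borrowed. The first is to replace the
Calder\'on--Zygmund decomposition with the solution of an obstacle problem, known
in potential theory as partial balayage \cite{GS}. I recall this idea from the
work of Ouyang, Spector and Stockdale \cite{OSS} on the classical Riesz
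transforms. Lemma \ref{razl} is a matrix version of their decomposition, and I
claim no priority for that lemma. The second is Gaussian averaging, which goes
back to Pisier \cite{Pi}. The third, used only in \S\,\ref{vek}, is a
perturbation argument in the spirit of Meyers \cite{Me}. What makes the first
idea applicable here is that the numerator of a divided difference has rank two,
however rough $f$ may be. The paper contains no new results on noncommuting
tuples.

In \S\,\ref{dois} and \S\,\ref{neg} we gather the facts that we need about
double operator integrals and kernels of negative type. The main result is
proved in \S\,\ref{osn}. In \S\,\ref{vek} we treat vector-valued functions, and
in \S\,\ref{razm} we find the exact growth in $d$ of the constant in
\eqref{KPSS}.

\section{\bf Double operator integrals}
\label{dois}

Throughout the paper, $\const$ denotes an absolute constant and $C_p$ denotes a
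constant that depends only on $p$. Their values may change from line to line.
Operators are bounded unless stated otherwise.

We write $s_1(T)\ge s_2(T)\ge\cdots$ for the singular values of $T$ and $n(t;T)$
for the number of those that exceed $t$. We use the standard inequalities
\begin{equation}
\label{schet}
n(s+t;T+R)\le n(s;T)+n(t;R),\qquad
n(t;T+R)\le t^{-2}\|T\|^2_{\bS_2}+\rank R.
\end{equation}
Singular values and $\bS_p$ norms are lower semicontinuous with respect to
strong convergence of sequences.

We need double operator integrals only for matrices. Let $\Omega$ be a finite
set. A {\it kernel} is a complex function $\Phi$ on $\Omega\times\Omega$. For an
operator $T$ on $\ell^2(\Omega)$, the double operator integral of $\Phi$ with
respect to the coordinate spectral measure is the Schur product
$$
\Phi\star T\df\{\Phi(a,b)T(a,b)\}_{a,b\in\Omega}.
$$
Clearly, $\|\Phi\star T\|_{\bS_2}\le\max|\Phi|\cdot\|T\|_{\bS_2}$. We say that a
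kernel $\s$ has {\it rank at most $r$} if $\s(a,b)=\sum_{l=1}^ru_l(a)v_l(b)$. In
this case $\s\star T$ is a sum of $r$ operators of the form $DTD'$ with diagonal
$D$ and $D'$, and so
\begin{equation}
\label{rang}
\rank(\s\star T)\le r\rank T.
\end{equation}
A quotient of kernels is understood to be zero where the denominator vanishes.

Suppose that $\bA$ is a tuple of diagonal self-adjoint operators on
$\ell^2(\Omega)$ with joint eigenvalues $x_a\in\R^d$, $a\in\Omega$, not
necessarily distinct. Put
\begin{equation}
\label{delta}
\delta(a,b)\df x_a-x_b\in\R^d,\qquad\Delta f(a,b)\df f(x_a)-f(x_b).
\end{equation}
Then
$$
[A_j,Y]=\delta_j\star Y\quad\mbox{and}\quad[f(\bA),Y]=\Delta f\star Y.
$$

The following routine lemma reduces commutator estimates to this case. For
$\theta\in\R^d$, we write $(\theta,\bA)=\sum_j\theta_jA_j$.

\begin{lem}
\label{sved}
Let $1\le p<\infty$, let $\bA$ be a commuting $d$-tuple, and let $Y$ be an
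operator such that $[A_j,Y]\in\bS_p$, $1\le j\le d$. Then there exist commuting
tuples $\bA^{(n)}$ with finite spectra and finite rank operators $Y_n$ such that
$$
\big\|[f(\bA^{(n)}),Y_n]-[f(\bA),Y]\big\|\to0
$$
for every continuous function $f$ on $\R^d$, and
$$
\big\|[(\theta,\bA^{(n)}),Y_n]\big\|_{\bS_p}
\le2\big\|[(\theta,\bA),Y]\big\|_{\bS_p}+\frac{|\theta|}n,\qquad\theta\in\R^d.
$$
\end{lem}

\Pf Put $Y(t)=e^{{\rm i}(t,\bA)}Ye^{-{\rm i}(t,\bA)}$, and let $M_n$ be the mean
value of $Y(t)$ over the cube $[-n,n]^d$. We have
$$
\frac{\partial Y(t)}{\partial t_j}={\rm i}[A_j,Y(t)]
={\rm i}\,e^{{\rm i}(t,\bA)}[A_j,Y]e^{-{\rm i}(t,\bA)}.
$$
The second equality shows that $Z_n\df Y-M_n\in\bS_p$ and that
$$
\|[(\theta,\bA),Z_n]\|_{\bS_p}\le2\|[(\theta,\bA),Y]\|_{\bS_p}.
$$
The first equality shows that $\|[A_j,M_n]\|\le\|Y\|/n$. Hence
$\|[f(\bA),M_n]\|\to0$ for polynomials $f$. Since $\|M_n\|\le\|Y\|$, the same is
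true for all continuous $f$.

Now take a finite rank operator $Y_n$ with $\|Y_n-Z_n\|_{\bS_p}\le\eta_n$, and
put $\bA^{(n)}=\pi_n(\bA)$, where $\pi_n$ is a Borel map with finitely many
values such that $|\pi_n(x)-x|\le\eta_n$ on the joint spectrum of $\bA$. If
$\eta_n\to0$ fast enough, both assertions hold. $\bl$

\medskip

The images of the ranges of $Y_n$ and $Y_n^*$ under the spectral projections of
$\bA^{(n)}$ span a finite-dimensional subspace. It reduces $\bA^{(n)}$ and
$Y_n$, and $Y_n$ vanishes on its orthogonal complement. So we are indeed in the
situation of \eqref{delta}.

Estimates of increments are special cases of commutator estimates, because
\begin{equation}
\label{blok}
[f(\bA\oplus\bB),Y]=\begin{pmatrix}0&f(\bA)-f(\bB)\\0&0\end{pmatrix}
\quad\mbox{for}\quad Y=\begin{pmatrix}0&I\\0&0\end{pmatrix}.
\end{equation}

Finally, we need two known facts about Gaussian sums. Let $\g_1,\g_2,\dots$ be
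independent standard real Gaussian variables. The first fact is the
noncommutative Khintchine inequality (see \cite{LP} and \cite{PX}): for
self-adjoint $K_j$ in $\bS_p$, $1\le p<\infty$,
\begin{equation}
\label{Hin}
\E\Big\|\sum_j\g_jK_j\Big\|_{\bS_p}
\le\const\sqrt p\,\Big\|\Big(\sum_jK_j^2\Big)^{1/2}\Big\|_{\bS_p},
\end{equation}
and for $p\ge2$ the reverse inequality holds with a constant $C_p$. The second
fact is the $K$-convexity of $\bS_q$, $1<q<\infty$ (see \cite{HNVW}, \S\,7.4):
for every $\bS_q$-valued random variable $\Xi$ and every $m$,
\begin{equation}
\label{Kvyp}
\Big\|\sum_{i=1}^m\g_i\,\E(\g_i\Xi)\Big\|_{L^q(\bS_q)}
\le C_q\|\Xi\|_{L^q(\bS_q)}.
\end{equation}

\section{\bf Kernels of negative type}
\label{neg}

A kernel $\rho$ on a finite set $\Omega$ is said to be of {\it negative type} if
$\rho(a,b)=\rho(b,a)\ge0$, $\rho(a,a)=0$, and
\begin{equation}
\label{otr}
\sum_{a,b\in\Omega}\rho(a,b)c_a\overline{c_b}\le0
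\quad\mbox{whenever}\quad\sum_{a\in\Omega}c_a=0.
\end{equation}
We allow $\rho$ to vanish off the diagonal, and we do not require the triangle
inequality. Sums of such kernels with nonnegative coefficients are again of
negative type. We use two examples.

If $u_a$, $a\in\Omega$, are vectors in a real Hilbert space, then
$\rho(a,b)=\|u_a-u_b\|^2$ is of negative type. Indeed, the sum in \eqref{otr}
equals $-2\|\sum c_au_a\|^2$, the norm being taken in the complexification.

If $t_a$, $a\in\Omega$, are real numbers, then $\rho(a,b)=|t_a-t_b|$ is of
negative type. This is the previous example with $u_a\in L^2(\R)$ equal to the
characteristic function of $[\min_bt_b,\,t_a]$.

A metric space is of {\it negative type} if its metric is a kernel of negative
type on every finite subset. Hilbert spaces, the spaces $L^q$ with $1\le q\le2$,
trees, spheres, and real and complex hyperbolic spaces are of negative type, see
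\cite{DL} and \cite{FH}.

\section{\bf The main result}
\label{osn}

\begin{thm}
\label{osnt}
Let $d\ge1$, let $\bA$ and $\bB$ be commuting $d$-tuples of self-adjoint
operators, and let $f$ be a complex Lipschitz function on $\R^d$.

{\em(i)} If $1<p<\infty$ and $A_j-B_j\in\bS_p$ for all $j$, then
\begin{equation}
\label{gauss}
\|f(\bA)-f(\bB)\|_{\bS_p}\le\const p^*\,\|f\|_{\Li}\,
\E\Big\|\sum_{j=1}^d\g_j(A_j-B_j)\Big\|_{\bS_p}.
\end{equation}
Consequently, \eqref{glav} holds with $C_p=\const p^*\sqrt p$.

{\em(ii)} If, in addition, $|f(x)-f(y)|\le\sum_jL_j|x_j-y_j|$ with $L_j\ge0$,
then
$$
\|f(\bA)-f(\bB)\|_{\bS_p}\le\const(p^*)^2\sum_{j=1}^dL_j\|A_j-B_j\|_{\bS_p}.
$$

{\em(iii)} If $A_j-B_j\in\bS_1$ for all $j$, then
$$
s_k\big(f(\bA)-f(\bB)\big)\le\frac{16}k\,\|f\|_{\Li}
\sum_{j=1}^d\|A_j-B_j\|_{\bS_1},\qquad k\ge1.
$$
\end{thm}

By \cite{CMPS}, the factor $p^*$ in \eqref{gauss} is of the right order already
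for $d=1$. Theorem \ref{osnt} rests on the following theorem on Schur
multipliers.

\begin{thm}
\label{mult}
Let $\rho$ be a kernel of negative type on a finite set $\Omega$. Let
$\s_1,\dots,\s_m$ be kernels, each of rank at most $r$, $r\ge1$, such that
$\sum_j|\s_j|^2\le\rho^2$. Then for arbitrary operators $T_1,\dots,T_m$ on
$\ell^2(\Omega)$,
\begin{equation}
\label{m1}
s_k\Big(\sum_{j=1}^m\frac{\s_j}\rho\star T_j\Big)
\le\frac{4\sqrt r}k\sum_{j=1}^m\|T_j\|_{\bS_1},\qquad k\ge1.
\end{equation}
Moreover, if $\s$ is a kernel of rank at most $r$ and $|\s|\le\rho$, then
\begin{equation}
\label{mp}
\Big\|\frac\s\rho\star T\Big\|_{\bS_p}\le\const\sqrt r\,p^*\,\|T\|_{\bS_p},
\qquad1<p<\infty.
\end{equation}
\end{thm}

The kernel $f(a)-f(b)$ has rank at most $2$. Applying Theorem \ref{mult} to the
finite subsets of a metric space and passing to the limit, we obtain:

\begin{cor}
\label{metr}
Let $(\Omega,\rho)$ be a metric space of negative type and let $f$ be a function
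on $\Omega$ such that $|f(a)-f(b)|\le\rho(a,b)$. Put
$\Phi(a,b)=(f(a)-f(b))/\rho(a,b)$. Then for operators $T$ on $\ell^2(\Omega)$,
$$
s_k(\Phi\star T)\le\frac{4\sqrt2}k\|T\|_{\bS_1}\quad\mbox{and}\quad
\|\Phi\star T\|_{\bS_p}\le\const p^*\|T\|_{\bS_p},\quad1<p<\infty.
$$
\end{cor}

The proof of Theorem \ref{mult} uses the following substitute for the
Calder\'on--Zygmund decomposition.

\begin{lem}
\label{razl}
Let $\rho$ be a kernel of negative type on a finite set $\Omega$ and let
$\lambda,\e>0$. Then every positive semidefinite operator $T$ on
$\ell^2(\Omega)$ admits a representation
$$
T=G+(\rho+\e)\star U,
$$
in which
$$
0\le G\le\lambda I,\qquad\trace G\le\trace T,\qquad\lambda\rank U\le\trace T.
$$
\end{lem}

We begin with the deduction of Theorem \ref{osnt} from Theorem \ref{mult}. We
then derive Theorem \ref{mult} from the lemma, which is proved last.

\medskip

{\bf Proof of Theorem \ref{osnt}.} By \eqref{blok}, it suffices to prove the
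same inequalities with $[f(\bA),Y]$ in place of $f(\bA)-f(\bB)$ and $[A_j,Y]$ in
place of $A_j-B_j$. By Lemma \ref{sved} and lower semicontinuity, we may assume,
at the cost of a factor $2$, that we are in the situation of \eqref{delta}. In
(i) and (iii) we also assume that $\|f\|_{\Li}=1$, so that
$|\Delta f|\le|\delta|$.

(i) For $\theta\in\R^d$, put
$$
\s_\theta=(\theta,\delta)\,\Delta f\quad\mbox{and}\quad
\rho_\theta=|\delta|^2+(\theta,\delta)^2.
$$
The kernel $\s_\theta$ is a product of two kernels of rank at most $2$, and so
it has rank at most $4$. The kernel $\rho_\theta$ is of negative type by
\S\,\ref{neg}, and $|\s_\theta|\le|\delta|\,|(\theta,\delta)|\le\rho_\theta$. By
\eqref{mp}, the norm of the multiplier $\s_\theta/\rho_\theta$ on $\bS_p$ is at
most $\const p^*$, {\it uniformly in} $\theta$.

Let $\g=(\g_1,\dots,\g_d)$. At each point of $\Omega\times\Omega$, the variable
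$(\g,\delta)$ has the same distribution as $|\delta|\g_1$. Therefore
$$
\E\Big(\frac{\s_\g}{\rho_\g}\,(\g,\delta)\Big)=c\,\Delta f,\qquad
c\df\E\frac{\g_1^2}{1+\g_1^2}>0.
$$
(Where $\delta=0$, both sides vanish.) Thus
$$
[f(\bA),Y]=\frac1c\,\E\Big(\frac{\s_\g}{\rho_\g}\star\sum_j\g_j[A_j,Y]\Big).
$$
Taking norms, we get \eqref{gauss}. Inequality \eqref{glav} follows from
\eqref{gauss} and \eqref{Hin}.

(ii) The kernel $\rho=\sum_jL_j|\delta_j|$ is of negative type and
$|\Delta f|\le\rho$. We have
$$
[f(\bA),Y]=\frac{\Delta f}\rho\star\sum_jL_j\,
\frac{\delta_j}{|\delta_j|}\star[A_j,Y].
$$
It remains to apply \eqref{mp} with $r=2$ to the multiplier $\Delta f/\rho$ and
to each of the multipliers $\delta_j/|\delta_j|$.

(iii) Put $\rho=|\delta|^2$ and $\s_j=\delta_j\,\Delta f$. Then each $\s_j$ has
rank at most $4$, $\sum_j|\s_j|^2\le\rho^2$, and
$$
[f(\bA),Y]=\sum_j\frac{\s_j}\rho\star[A_j,Y].
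$$
By \eqref{m1}, $s_k([f(\bA),Y])\le8k^{-1}\sum_j\|[A_j,Y]\|_{\bS_1}$. Together
with the factor $2$, this gives the constant $16$. $\bl$

\medskip

{\bf Remark 1.} We may take $d=\infty$. Suppose that $\bA$ and $\bB$ are
commuting sequences such that $\sum A_j^2$ and $\sum B_j^2$ are bounded. Their
joint spectral measures are carried by a ball in $\ell^2$. If $f$ is Lipschitz
on $\ell^2$, the functions $f_d(x)=f(x_1,\dots,x_d,0,0,\dots)$ converge to $f$
pointwise and boundedly on that ball. Hence $f_d(\bA)-f_d(\bB)\to f(\bA)-f(\bB)$
strongly, and \eqref{glav} and \eqref{slab} pass to the limit. In the same way,
if $\sum|A_j|$ and $\sum|B_j|$ are bounded and $f$ is Lipschitz on $\ell^1$,
then \eqref{razd} holds with all the $L_j$ equal to the Lipschitz constant
of $f$.

\medskip

{\bf Remark 2.} The operators may also be unbounded, provided that the spectral
measures of the entries of each tuple commute. Let $P$ and $Q$ be the joint
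spectral projections of $\bA$ and $\bB$ that correspond to a cube in $\R^d$.
Apply the commutator estimates proved above to the tuple $\bA P\oplus\bB Q$, with
$I$ replaced by $PQ$ in \eqref{blok}. This gives the required bounds for
$P(f(\bA)-f(\bB))Q$, uniformly in the cube.

\medskip

{\bf Proof of Theorem \ref{mult}.} Fix $\lambda,\e>0$. An arbitrary operator $T$
can be written as $T=T^{(1)}-T^{(2)}+{\rm i}(T^{(3)}-T^{(4)})$ with
$T^{(l)}\ge0$ and $\sum_l\trace T^{(l)}\le2\|T\|_{\bS_1}$. We apply Lemma
\ref{razl} to each $T^{(l)}$ and take the same linear combination of the
resulting operators $G^{(l)}$ and $U^{(l)}$. This yields
\begin{equation}
\label{obsh}
T=G+(\rho+\e)\star U,\qquad\|G\|_{\bS_2}^2\le2\lambda\|T\|_{\bS_1},\qquad
\rank U\le\frac2\lambda\|T\|_{\bS_1}.
\end{equation}
Here we have used that the $G^{(l)}$ are positive semidefinite, and so
$$
\|G\|^2_{\bS_2}=\|G^{(1)}-G^{(2)}\|^2_{\bS_2}+\|G^{(3)}-G^{(4)}\|^2_{\bS_2}
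\le\sum_l\|G^{(l)}\|^2_{\bS_2}\le\lambda\sum_l\trace G^{(l)}.
$$

Represent each $T_j$ as in \eqref{obsh} and put $S=\sum_j\|T_j\|_{\bS_1}$. Then
$$
X_\e\df\sum_j\frac{\s_j}{\rho+\e}\star T_j
=\sum_j\frac{\s_j}{\rho+\e}\star G_j+\sum_j\s_j\star U_j.
$$
By the Cauchy--Schwarz inequality, applied to each matrix entry, the square of
the $\bS_2$ norm of the first sum on the right is at most
$\sum_j\|G_j\|^2_{\bS_2}\le2\lambda S$. By \eqref{rang}, the second sum has rank
at most $2rS/\lambda$. Hence, by \eqref{schet},
$$
n(t;X_\e)\le\frac{2\lambda S}{t^2}+\frac{2rS}\lambda.
$$
The operator $X_\e$ does not depend on $\lambda$. Taking $\lambda=t\sqrt r$, we
find that $n(t;X_\e)\le4\sqrt r\,S/t$ for all $t>0$, i.e.,
$s_k(X_\e)\le4\sqrt r\,S/k$. Since the $\s_j$ vanish where $\rho$ does, letting
$\e\to0$ proves \eqref{m1}.

Inequality \eqref{mp} follows by interpolation. Put $\Phi=\s/\rho$ and suppose
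first that $1<p\le3/2$. Given $t>0$, we split the Schmidt expansion of $T$ into
the part with singular values greater than $t$ and the rest. We use \eqref{m1}
for the first part and the inequality $|\Phi|\le1$ for the second. This gives
$$
n(2t;\Phi\star T)\le\frac{4\sqrt r}t\sum_{s_k(T)>t}s_k(T)
+\frac1{t^2}\sum_{s_k(T)\le t}s_k(T)^2.
$$
Therefore
$$
\|\Phi\star T\|^p_{\bS_p}=2^pp\int_0^\infty t^{p-1}n(2t;\Phi\star T)\,dt
\le2^pp\Big(\frac{4\sqrt r}{p-1}+\frac1{2-p}\Big)\|T\|^p_{\bS_p},
$$
which implies \eqref{mp}. The adjoint multiplier $\overline\s/\rho$ satisfies
the same hypotheses, and so \eqref{mp} holds for $p\ge3$ by duality. The range
$3/2\le p\le3$ is covered by the Riesz--Thorin theorem for Schatten--von Neumann
classes. $\bl$

\medskip

{\bf Proof of Lemma \ref{razl}.} On the closed convex cone of positive
semidefinite operators $U$, consider the function
$$
J(U)=\frac12\sum_{a,b}\big(\rho(a,b)+\e\big)|U(a,b)|^2
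-\trace\big((T-\lambda I)U\big).
$$
It is continuous and tends to $+\infty$ as $\|U\|\to\infty$, and so it attains
its minimum at some $U$. Put
$$
G\df T-(\rho+\e)\star U\quad\mbox{and}\quad W\df\lambda I-G.
$$
These operators are self-adjoint, because $\rho$ is real and symmetric. The
derivative of $J$ at $U$ in a self-adjoint direction $V$ equals $\trace(WV)$.

Every direction $V\ge0$ is admissible, and so $W\ge0$. In other words,
$G\le\lambda I$. Both directions $\pm U$ are admissible, and so $\trace(WU)=0$.
As $W$ and $U$ are positive semidefinite, this means that $WU=0$. Let $P$ be the
orthogonal projection onto the range of $U$. Then $WP=0$, i.e.,
\begin{equation}
\label{GP}
GP=PG=\lambda P.
\end{equation}

Let us show that $G$ is nonnegative on $\Ker U$. Write
$U(a,b)=\sum_lu_l(a)\overline{u_l(b)}$, where the vectors $u_l$ belong to the
range of $U$. Let $v\in\Ker U$ and put $c_{l,a}=u_l(a)\overline{v(a)}$. Then
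$\sum_ac_{l,a}=(u_l,v)=0$ for every $l$, and by \eqref{otr},
$$
\big((\rho\star U)v,v\big)
=\sum_l\sum_{a,b}\rho(a,b)\,c_{l,a}\overline{c_{l,b}}\le0.
$$
Since $(Uv,v)=0$, we obtain $(Gv,v)\ge(Tv,v)\ge0$. Together with \eqref{GP},
this shows that $G\ge\lambda P\ge0$.

Finally, $\rho$ vanishes on the diagonal, and so
$$
\lambda\rank U\le\trace G=\trace T-\e\trace U\le\trace T.\quad\bl
$$

\medskip

{\bf Remark 3.} Corollary \ref{metr} fails for general metric spaces whenever
$p\ne2$. Let $H$ be an $n\times n$ Hadamard matrix with rows indexed by
$\Omega_1$ and columns indexed by $\Omega_2$, and let $\Omega$ be the disjoint
union of $\Omega_1$ and $\Omega_2$. Put $\rho(a,b)=\rho(b,a)=2$ if
$a\in\Omega_1$, $b\in\Omega_2$ and $H(a,b)=-1$, and put $\rho(a,b)=1$ for all
other pairs of distinct points. Then $\rho$ is a metric, and the characteristic
function of $\Omega_1$ has Lipschitz constant $1$. Its divided difference equals
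$(3+H)/4$ on $\Omega_1\times\Omega_2$. It takes the block that consists of ones,
whose $\bS_p$ norm is $n$, to a block whose $\bS_p$ norm is at least
$(n^{1/2+1/p}-3n)/4$. So there is no uniform bound for $p<2$ and, by duality,
for $p>2$.

\section{\bf Lipschitz maps between Euclidean spaces}
\label{vek}

In this section we show that the dimension of the range does not matter either.
Note that if $F=(f_1,\dots,f_m)$ is a continuous map from $\R^d$ to $\R^m$, then
$F(\bA)=(f_1(\bA),\dots,f_m(\bA))$ is again a commuting tuple.

\begin{thm}
\label{vekt}
Let $1<p<\infty$ and let $F:\R^d\to\R^m$ be a map such that
$|F(x)-F(y)|\le|x-y|$. Suppose that $\bA$ and $\bB$ are commuting $d$-tuples
with $A_j-B_j\in\bS_p$. Then
$$
\E\Big\|\sum_{i=1}^m\g_i\big(f_i(\bA)-f_i(\bB)\big)\Big\|_{\bS_p}
\le C_p\,\E\Big\|\sum_{j=1}^d\g_j(A_j-B_j)\Big\|_{\bS_p}.
$$
In particular, for $2\le p<\infty$,
$$
\big\|\,|F(\bA)-F(\bB)|\,\big\|_{\bS_p}\le C_p\big\|\,|\bA-\bB|\,\big\|_{\bS_p}.
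$$
\end{thm}

\Pf The second inequality follows from the first one and the Khintchine
inequality. To prove the first one, we pass to commutators and then to matrices,
using \eqref{blok}, Lemma \ref{sved} and Fatou's lemma. Put
$\eta(a,b)=F(x_a)-F(x_b)$, so that $|\eta|\le|\delta|$. Let $\g=(\g',\g'')$ be a
standard Gaussian vector in $\R^d\times\R^m$. We have to show that
$\beta\le C_p\alpha$, where
$$
\alpha\df\E\|(\g',\delta)\star Y\|_{\bS_p}\quad\mbox{and}\quad
\beta\df\E\|(\g'',\eta)\star Y\|_{\bS_p}.
$$

Let $0<\e<1$ and consider the $\R^{d+m}$-valued kernel $w=(\delta,\e\eta)$. For
each value of $\g$, the kernel $(\g,w)$ is of the form $t_a-t_b$ with real
$t_a$. By \eqref{mp}, the multiplier $\sgn(\g,w)$ has norm at most $\const q^*$
on $\bS_q$, $1<q<\infty$. By rotation invariance,
\begin{equation}
\label{vrash}
\E\big(\g\,\sgn(\g,w)\big)=\varkappa\frac w{|w|},\qquad
\varkappa\df\sqrt{2/\pi}.
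\end{equation}
In particular, $\varkappa|w|=\E\big((\g,w)\sgn(\g,w)\big)$, and so
\begin{equation}
\label{odin}
\big\|\,|w|\star Y\big\|_{\bS_p}\le C_p\,\E\|(\g,w)\star Y\|_{\bS_p}
\le C_p(\alpha+\e\beta).
\end{equation}

Consider now the linear map that takes a matrix $T$ to the random matrix
$$
\mathscr RT\df\frac{(\g'',\e\eta)}{|w|}\star T.
$$
By \eqref{vrash}, $\mathscr RT=\varkappa^{-1}\sum_i\g_i''\,\E(\g_i''\Xi)$, where
$\Xi=\sgn(\g,w)\star T$. By \eqref{Kvyp}, the norm of $\mathscr R$ from $\bS_q$
to $L^q(\bS_q)$ is at most $C_q$, uniformly in $\e$. For $q=2$ this norm equals
$\max\e|\eta|/|w|$, which is at most $\e$. If $p\ne2$, we choose $q$ so that $p$
lies strictly between $2$ and $q$, and interpolate. In all cases we obtain
\begin{equation}
\label{dva}
\E\|\mathscr RT\|_{\bS_p}\le C_p\,\e^\vartheta\|T\|_{\bS_p},
\end{equation}
where $\vartheta>0$ depends only on $p$.

Since $\mathscr R(|w|\star Y)=\e(\g'',\eta)\star Y$, inequalities \eqref{odin}
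and \eqref{dva} give
$$
\e\beta\le C_p\,\e^\vartheta(\alpha+\e\beta).
$$
Choose $\e$, depending only on $p$, so that $C_p\e^\vartheta\le1/2$. As $\beta$
is finite, we conclude that $\beta\le\alpha/\e$. $\bl$

\section{\bf Lipschitz type estimates in terms of the number and the size of the
operators}
\label{razm}

We can now say how the constant in the inequality of \cite{KPSS} grows with the
number of operators.

\begin{thm}
\label{rost}
Let $1<p<\infty$ and $q=\min\{p,2\}$. The best constant in \eqref{KPSS}
satisfies
$$
d^{1/q}\le K(p,d)\le C_p\,d^{1/q}.
$$
\end{thm}

\Pf We have
$\big\|\,|\bA-\bB|\,\big\|_{\bS_p}^q\le\sum_j\|A_j-B_j\|^q_{\bS_p}$. For $p\ge2$
this is the triangle inequality in $\bS_{p/2}$, and for $p\le2$ it is the
$p/2$-triangle inequality. The upper estimate now follows from \eqref{glav}.

For the lower estimate, let $f(x)=|x|$ and $\bB=0$. If $p\ge2$, we take all the
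$A_j$ equal to the same rank one projection. If $p\le2$, we take $d$ mutually
orthogonal rank one projections. In both cases $\|A_j\|_{\bS_p}=1$ and
$\|f(\bA)\|_{\bS_p}=d^{1/q}$. $\bl$

\medskip

In the trace norm and in the operator norm there is a loss, but it depends only
on the size of the matrices and not on their number.

\begin{thm}
\label{log}
Let $\bA$ and $\bB$ be commuting $d$-tuples of self-adjoint $N\times N$ matrices
and let $f$ be a Lipschitz function on $\R^d$. Then
$$
\|f(\bA)-f(\bB)\|_{\bS_1}\le16(1+\log N)\|f\|_{\Li}\sum_j\|A_j-B_j\|_{\bS_1}
$$
and
$$
\|f(\bA)-f(\bB)\|\le\const(1+\log N)\|f\|_{\Li}\sum_j\|A_j-B_j\|.
$$
\end{thm}

\Pf To get the first inequality, we sum \eqref{slab} over $k\le N$. To get the
second one, we apply \eqref{gauss} with $p=2+\log N$ and use the inequalities
$\|T\|\le\|T\|_{\bS_p}\le e\|T\|$, which hold for $N\times N$ matrices $T$.
$\bl$

\medskip

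The logarithm cannot be removed even for $d=1$ and $f(x)=|x|$, see \cite{D}.

Two questions on the endpoint $p=1$ remain open. I have not been able to decide
whether the sum $\sum_j\|A_j-B_j\|_{\bS_1}$ in \eqref{slab} can be replaced, up
to an absolute constant, with the smaller quantity
$\big\|\,|\bA-\bB|\,\big\|_{\bS_1}$. Nor have I been able to decide whether
\eqref{razd} has a weak type analog that is uniform in $d$. A positive answer to
the second question would require replacing $(p^*)^2$ with $p^*$ in Theorem
\ref{osnt}\,(ii), or at least a proof that avoids composing two multipliers.

\begin{thebibliography}{CMPS}

\bibitem[ANP]{ANP} {\sc A.B. Aleksandrov, F.L. Nazarov} and {\sc V.V. Peller},
{\em Functions of noncommuting self-adjoint operators under perturbation and
estimates of triple operator integrals}, Adv. Math. {\bf295} (2016), 1--52.

\bibitem[CMPS]{CMPS} {\sc M. Caspers, S. Montgomery-Smith, D. Potapov} and
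{\sc F. Sukochev}, {\em The best constants for operator Lipschitz functions on
Schatten classes}, J. Funct. Anal. {\bf267} (2014), 3557--3579.

\bibitem[CPSZ]{CPSZ} {\sc M. Caspers, D. Potapov, F. Sukochev} and
{\sc D. Zanin}, {\em Weak type commutator and Lipschitz estimates: resolution of
the Nazarov--Peller conjecture}, Amer. J. Math. {\bf141} (2019), 593--610.

\bibitem[CSZ]{CSZ} {\sc M. Caspers, F. Sukochev} and {\sc D. Zanin}, {\em Weak
type operator Lipschitz and commutator estimates for commuting tuples}, Ann.
Inst. Fourier {\bf68} (2018), 1643--1669.

\bibitem[CGPT]{CGPT} {\sc J.M. Conde-Alonso, A.M. Gonz\'alez-P\'erez, J. Parcet}
and {\sc E. Tablate}, {\em Schur multipliers in Schatten--von Neumann classes},
Ann. of Math. {\bf198} (2023), 1229--1260.

\bibitem[D]{D} {\sc E.B. Davies}, {\em Lipschitz continuity of functions of
operators in the Schatten classes}, J. London Math. Soc. {\bf37} (1988),
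148--157.

\bibitem[DL]{DL} {\sc M.M. Deza} and {\sc M. Laurent}, {\em Geometry of cuts and
metrics}, Springer-Verlag, Berlin, 1997.

\bibitem[FH]{FH} {\sc J. Faraut} and {\sc K. Harzallah}, {\em Distances
hilbertiennes invariantes sur un espace homog\`ene}, Ann. Inst. Fourier {\bf24}
(1974), 171--217.

\bibitem[F]{F} {\sc Yu.B. Farforovskaya}, {\em An example of a Lipschitzian
function of selfadjoint operators that yields a nonnuclear increase under a
nuclear perturbation}, Zap. Nauchn. Sem. LOMI {\bf30} (1972), 146--153
(Russian).

\bibitem[GPPR]{GPPR} {\sc A.M. Gonz\'alez-P\'erez, J. Parcet,
J. P\'erez Garc\'{\i}a} and {\sc \'E. Ricard}, {\em Riesz--Schur transforms},
preprint, 2024.

\bibitem[GS]{GS} {\sc B. Gustafsson} and {\sc M. Sakai}, {\em Properties of some
balayage operators, with applications to quadrature domains and moving boundary
problems}, Nonlinear Anal. {\bf22} (1994), 1221--1245.

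\bibitem[HNVW]{HNVW} {\sc T. Hyt\"onen, J. van Neerven, M. Veraar} and
{\sc L. Weis}, {\em Analysis in Banach spaces. Vol. II}, Springer, Cham, 2017.

\bibitem[JMP]{JMP} {\sc M. Junge, T. Mei} and {\sc J. Parcet}, {\em
Noncommutative Riesz transforms: dimension free bounds and Fourier multipliers},
J. Eur. Math. Soc. {\bf20} (2018), 529--595.

\bibitem[KPSS]{KPSS} {\sc E. Kissin, D. Potapov, V.S. Shulman} and
{\sc F. Sukochev}, {\em Operator smoothness in Schatten norms for functions of
several variables: Lipschitz conditions, differentiability and unbounded
derivations}, Proc. Lond. Math. Soc. {\bf105} (2012), 661--702.

\bibitem[LP]{LP} {\sc F. Lust-Piquard}, {\em In\'egalit\'es de Khintchine dans
$C_p$ $(1<p<\infty)$}, C. R. Acad. Sci. Paris {\bf303} (1986), 289--292.

\bibitem[Me]{Me} {\sc N.G. Meyers}, {\em An $L^p$-estimate for the gradient of
solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup.
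Pisa {\bf17} (1963), 189--206.

\bibitem[NP1]{NP1} {\sc F.L. Nazarov} and {\sc V.V. Peller}, {\em Lipschitz
functions of perturbed operators}, C. R. Math. Acad. Sci. Paris {\bf347} (2009),
857--862.

\bibitem[NP2]{NP2} {\sc F.L. Nazarov} and {\sc V.V. Peller}, {\em Functions of
$n$-tuples of commuting self-adjoint operators}, J. Funct. Anal. {\bf266}
(2014), 5398--5428.

\bibitem[OSS]{OSS} {\sc Y. Ouyang, D. Spector} and {\sc C.B. Stockdale}, {\em A
dimension-free weak-type $(1,1)$ bound for the vector Riesz transform},
preprint, 2026 (quoted from memory).

\bibitem[Pe]{Pe} {\sc V.V. Peller}, {\em Functions of triples of noncommuting
self-adjoint operators under perturbations of class $\bS_p$}, arXiv:1706.01969.

\bibitem[Pi]{Pi} {\sc G. Pisier}, {\em Riesz transforms: a simpler analytic
proof of P.A. Meyer's inequality}, S\'eminaire de Probabilit\'es XXII, Lecture
Notes in Math. {\bf1321}, Springer-Verlag, Berlin, 1988, 485--501.

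\bibitem[PX]{PX} {\sc G. Pisier} and {\sc Q. Xu}, {\em Non-commutative
$L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland,
Amsterdam, 2003, 1459--1517.

\bibitem[PS]{PS} {\sc D. Potapov} and {\sc F. Sukochev}, {\em Operator-Lipschitz
functions in Schatten--von Neumann classes}, Acta Math. {\bf207} (2011),
375--389.

\end{thebibliography}

\end{document}
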